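# Compaction and loop sizes in the loop extrusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard one-dimensional model of chromosome folding by loop extrusion. Molecular motors bind to an interval at random, pull out loops, obstruct one another, and unbind. Mean-field calculations and simulations predict that motors which extrude on one side only cannot compact the interval much more than tenfold, and that fast two-sided motors form an array of loops whose size is logarithmic in the speed. We prove both predictions. For one-sided motors the compaction is at most $4e$ at every speed, and we give an explicit bound for mixed populations. For two-sided motors of speed $v$ we show that the typical loop has length of order $\log v$ and that the compaction has exact order $v^2/(\log v)^4$. The loop size given by the mean-field balance is asymptotically a lower bound, but it underestimates the mean by a constant factor, and the loop length does not concentrate. The proofs use a barrier constructed backwards in time, and Lyapunov functions for a process of cells in which each cell carries an infinite-server queue.

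*MSC:* Primary 60K35; secondary 60J25, 60K25, 92C40.

*Keywords:* Loop extrusion, interacting particle system, infinite-server queue, Lyapunov function, Poisson process.

## 1. Introduction

Before a cell divides, each of its chromosomes is folded into a dense array of loops. The leading explanation is *loop extrusion*: a protein complex attaches to the DNA at a point and reels in the neighboring material, forming a growing loop [10]. The same mechanism is used to explain the domain structure of chromosomes between divisions [4]. Extrusion by single condensin complexes was observed in [5], where it was found to take place on one side only.

The basic stochastic model is due to Alipour and Marko [1] and to Goloborodko, Marko and Mirny [6]. An extruder has two heads, which start from a common point and move apart. Heads cannot pass one another. After an exponential time the extruder unbinds and its loop disappears. The *compaction* is the reciprocal of the fraction of the chromosome that lies in no loop. We take the mean residence time and the mean spacing of extruders as units, and write $v$ for the speed of a head.

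There are two principal predictions for large $v$. The first concerns one-sided extruders, for which one head stays fixed. Banigan and Mirny [2] argued by a mean-field calculation that compaction saturates at about $10$, far below the roughly thousandfold compaction of human mitotic chromosomes. They also argued that thousandfold compaction needs a large majority of two-sided extruders; see also [3].

The second concerns two-sided extruders. Simulations in [6] show consecutive loops, each held at its base by a stack of extruders. A loop of length $x$ is lost when its stack empties, at a rate of order $xe^{-x}$. It divides when two extruders land in it almost simultaneously, at a rate of order $x^3/v$. Equating these rates gives
$$x=\log v-2\log\log v+O(1). \tag{1.1}$$

We know of no earlier proof of either prediction. In this paper we prove both, determine what (1.1) does and does not describe, and find the order of the compaction for two-sided extruders.

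## 2. Description of the model and statement of results

### 2.1. The loop extrusion process

Extruders arrive at the points of a unit-intensity Poisson process on $[0,L]\times\mathbb R$, the coordinates being position and time. Each stays for an independent exponential time of mean $1$.

A *two-sided* extruder has a left head and a right head. They start back to back at the binding site and move in their own directions at speed $v$. A head is at rest while it is in contact with a head that faces it, or with the end of $[0,L]$ that it faces. It resumes its motion when the obstruction disappears. The *loop* of an extruder is the interval between its heads.

The system is empty at a set of times that is unbounded in both directions. Between such times its evolution is determined by the arrivals and departures. This defines a stationary process, which we consider throughout.

Let $W$ be the length of the set of points that lie in no loop, and put
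$$u:=\mathbb E[W]/L.$$
The compaction is $1/u$.

### 2.2. One-sided and mixed populations

A *one-sided* extruder keeps one head, its *anchor*, at the binding site. Its other head stays on one side of the anchor, chosen by a fair coin. No head can cross an anchor. Suppose that each extruder is independently two-sided with probability $\alpha\in[0,1)$, and is otherwise one-sided.

**Theorem 2.1.** *For all $v$ and $L$, each point of $[0,L]$ is uncovered with probability at least*
$$\tfrac14(1-\alpha)^{3+1/\alpha},$$
*which is read as $1/(4e)$ when $\alpha=0$. The same holds for any continuous motion of the mobile heads that obeys the rules for anchors just stated.*

Thus one-sided extruders compact by a factor of at most $4e\approx10.87$, close to the mean-field value. Thousandfold compaction requires $\alpha>0.7$. Within the class of motions allowed by the theorem the bound is optimal; see the remark in Section 3.

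### 2.3. Two-sided extruders at high speed

Now let all extruders be two-sided. We let $v\to\infty$ and allow $L=L(v)$ to be any function such that
$$L/\log v\to\infty. \tag{2.1}$$
There is no upper restriction on $L$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

**Theorem 2.2.** *For all sufficiently large $v$,*
$$c\,\frac{(\log v)^4}{v^2}\le u\le C\,\frac{(\log v)^4}{v^2}.$$

Let $U$ be uniform on $[0,L]$ and independent of the process. Let $\Lambda$ be the length of the outermost loop that contains $U$, with $\Lambda=0$ if there is none.

**Theorem 2.3.** *For every fixed $a>0$:*

*(i) $\limsup_{v\to\infty}\mathbb P(\Lambda\le\log v-2\log\log v-a)\le Ce^{-a}$;*

*(ii) $\limsup_{v\to\infty}\mathbb P(\Lambda\ge a\log v)\le C/a$;*

*(iii) $\liminf_{v\to\infty}\mathbb P(\Lambda\ge a\log v)>0$.*

So $\Lambda/\log v$ is tight, and each of its limit laws is carried by $[1,\infty)$ and has unbounded support. The value (1.1) is a lower bound, including its second-order term. The next result shows that it is not the mean.

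**Corollary 2.4.** *Let $N$ be the number of outermost loops. For all sufficiently large $v$,*
$$(1+c)\log v\le L/\mathbb E[N]\le C\log v.$$

We do not prove that $\Lambda/\log v$ converges in law. Nor do we identify the exact limiting compaction for one-sided extruders whose mobile heads block each other.

### 2.4. Plan of the paper and related work

Section 3 proves Theorem 2.1 and is independent of the rest. In Section 4 we attach to the two-sided process a partition of $[0,L]$ into cells, and describe its jumps. Section 5 bounds the rate at which cells are created and destroyed, and Section 6 deduces estimates on their lengths. Section 7 obtains lower bounds by inserting one extruder. Section 8 completes the proofs.

The picture of reinforced loops that die and divide is from [6]; our cells make it exact at finite speed. The general tools are standard. Exploring a Poisson construction backwards in time is familiar from the graphical methods of Harris [7]. We also use rate conservation for stationary processes [9], the $M/M/\infty$ queue [11], and the Mecke equation [8].

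The simulations in [2, 3, 6] use a lattice and a fixed number of extruders, each of which rebinds at a random site when it unbinds. We work with the continuum version with Poisson binding.

## 3. Proof of Theorem 2.1 via a backward barrier

Move the given point to $0$ and consider time $0$. Extend the Poisson process to the whole line. We shall find an event, depending only on extruders bound in $(0,\infty)$, on which none of them covers $0$.

Set $s_0=0$ and $y_{-1}=0$. For $k\ge0$, let *blocker* $k$ be the one-sided extruder present at time $-s_k$ whose anchor $y_k$ is the first to the right of $y_{k-1}$. Let $-s_{k+1}$ be its arrival time.

At a fixed time the anchors form a Poisson process of intensity $1-\alpha$. Their ages and residual lifetimes are independent exponentials of mean $1$. Scanning from left to right and using the strong Markov property, we see that the following are all independent:

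- the increments $y_k-y_{k-1}$, which are exponential of rate $1-\alpha$;
- the increments $s_{k+1}-s_k$, which are exponential of rate $1$;
- the direction of each blocker $k$, and its residual lifetime at time $-s_k$.

In particular, given $(s_j)$, blocker $k$ is present at time $0$ with probability $e^{-s_k}$.

Consider an extruder that is present at time $0$ and arrived at $(y,-s)$, where $y>0$ and $s\in(s_k,s_{k+1}]$. Suppose that $y>y_k$. Blocker $k$ keeps its heads in $[y_k,\infty)$ until time $-s_k$. Blocker $k-1$ then keeps them in $[y_{k-1},\infty)$ until time $-s_{k-1}$, and so on. Hence the extruder does not cover $0$. The blockers used lie between $0$ and $y$, so they belong to the original system whenever this extruder does.

Suppose instead that $y\le y_k$ and that the extruder is one-sided. Then $y\in(y_{j-1},y_j]$ for some $j\le k$, and the extruder is present at time $-s_j$. It must therefore be blocker $j$.

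Thus $0$ is not covered from the right if both of the following hold:

- no left-pointing blocker is present at time $0$;
- no two-sided extruder present at time $0$ arrived in $\bigcup_k(y_{k-1},y_k]\times(-\infty,-s_k)$.

Given the blockers, the number of two-sided extruders in the second condition is Poisson with mean $\alpha\sum_k(y_k-y_{k-1})e^{-s_k}$. With $r=\alpha/(1-\alpha)$, the two conditions therefore hold with probability
$$
\mathbb E\prod_{k\ge0}\frac{1-e^{-s_k}/2}{1+re^{-s_k}}
=\frac1{2(1+r)}\exp\Big(-\int_0^1\frac{r+1/2}{1+rt}\,dt\Big)
=\frac12(1+r)^{-2-1/(2r)}.
$$
Here we used the generating functional of the Poisson process $(s_k)_{k\ge1}$. For $r=0$ the value is $e^{-1/2}/2$.

The corresponding event on the left is independent and has the same probability. Squaring proves the theorem. ∎

**Remark.** Suppose that mobile heads are blocked only by anchors and by the ends of the interval. Just before time $-s_j$ there is no anchor in $[y_{j-1},y_j)$, so a sufficiently fast head crosses this interval. Hence an extruder that violates one of the two conditions covers $0$ once $v$ is large enough. For this motion the bound is attained at the midpoint of $[0,L]$ as $v\to\infty$ and then $L\to\infty$.

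## 4. The cell process

From now on all extruders are two-sided, (2.1) holds, and $v$ is large. We write
$$\kappa:=\log v,\qquad \beta:=\kappa^2L/v.$$
A quantity that is $O(Lv^{-10})$ is called *negligible*.

### 4.1. Walls, heights and slacks

Read the heads from left to right, writing "(" for a left head and ")" for a right head. Heads keep their order, so this word is well nested. A *leaf* is an extruder with no other nested inside it.

From the right head of one leaf to the left head of the next, the word consists of a run of right heads followed by a run of left heads. Let $p$ be the position of the last of these right heads and $q$ that of the first of these left heads. We call $(p+q)/2$ a *wall*. The points $0$ and $L$ are also walls.

The intervals between consecutive walls are *cells*, and each contains exactly one leaf. In the empty configuration we regard the single cell $[0,L]$ as its own leaf.

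For a cell we use the following notation:

- $x$ is its length, and $\ell$ is the length of its leaf;
- its *height* $n$ is the number of extruders that contain its leaf and no other leaf, counting the leaf itself (so $n=0$ only in the empty configuration);
- each of its two *sides* has a *slack* $f$, the distance from the leaf to the wall on that side.

A cell is *mortal* if it has height $1$ and is not the only cell. The symbols $\sum_c$, $\sum_m$ and $\sum_s$ denote sums over cells, mortal cells and sides. Let $S=\sum_sf$, and let $M$ be the number of sides with positive slack.

**Lemma 4.1.** *Between arrivals and departures, walls and heights are constant and every positive slack decreases at speed $v$. The jumps are of four kinds.*

*(a) Reinforcement. An arrival inside a leaf raises the height of its cell by one and resets $\ell$ to $0$. No wall changes.*

*(b) Birth. An arrival at a point $z$ outside all leaves creates a cell. If $z\in(p,q)$ for some wall, that wall is replaced by $(p+z)/2$ and $(z+q)/2$, and the old heights are unchanged. Otherwise the cell containing $z$ is cut in two, midway between $z$ and the nearest head in the direction of its leaf, and the other cells are unchanged. In neither case does a slack of an old leaf increase.*

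*(c) Death. When the leaf of a mortal cell departs, the cell is removed and its length is shared among its neighbors. Their heights do not decrease, and no other cell changes.*

*(d) Any other departure preserves the number of cells. It lowers by one the height, if any, in which the departing extruder was counted. If the extruder is a leaf, its parent (or $[0,L]$) becomes the leaf and no wall moves. A wall moves only if the extruder owns its head $p$ or $q$. The wall then moves towards that side by at most half the slack on that side.*

*Proof.* The heads $p$ and $q$ approach each other at equal speeds until they meet, so the wall is fixed. The heads behind them are not stopped before they reach the wall. This gives the first statement. Parts (a) and (b) follow on inserting "()" into the word.

For (c), consider the heads immediately before and after the departing leaf. If they are ")" and "(", the two walls of the cell are replaced by the midpoint of these heads, which lies between the old walls. If both are "(", the right wall disappears and the left wall is unchanged. The same happens if the leaf begins the word. The mirror cases are alike. The remaining possibility, "(" and ")", would give height at least $2$. An extruder that becomes newly counted in a height contained the departing leaf and exactly one other, which must be an adjacent one.

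For (d), a departing leaf is either the only extruder or is flanked by the heads of its parent. So it owns no head $p$ or $q$. If a non-leaf owning $p$ departs, then $p$ is replaced by the preceding right head, which lies between the leaf and $p$. The case of $q$ is symmetric. ∎

We call the movement of a wall in (d) a *shift*. Shifts occur at rate at most $M$, and their total displacement accrues at rate at most $S/2$.

We use stationarity in the following form. If $F$ is a function of the configuration, then its derivative along the motion, plus the sum of its jumps weighted by their rates, has mean zero. For each $F$ below, both $F$ and its derivative are bounded, for fixed $v$ and $L$, by a multiple of one plus the number of extruders. That number is Poisson with mean $L$, so all terms are integrable.

Applied to the number of cells, this shows that births and deaths have the same mean rate,
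$$b:=\mathbb E[S]=\mathbb E\sum\nolimits_m1. \tag{4.1}$$

### 4.2. Preliminary estimates

**Lemma 4.2.** *For each fixed $k\ge1$, the quantity $\mathbb E\sum_cx^k\mathbf 1\{x>v^{2/3}\}$ is negligible.*

*Proof.* Call an extruder young if its age is less than $v^{-1/2}$. A young extruder lies within $\sqrt v$ of its binding site and contains a leaf. Young binding sites form a Poisson process of intensity at least $1/(2\sqrt v)$.

Let $y\ge v^{2/3}/8$. If the cell containing a point $z$ is longer than $8y$, it contains $[z,z+4y]$ or $[z-4y,z]$. Bisect that interval and take the middle half of each part. One of these two intervals of length $y$ has no young binding site, since otherwise the cell would contain two leaves. The event therefore has probability at most $4e^{-y/(2\sqrt v)}$. Integrating over $z$ and $y$ gives the result. ∎

**Lemma 4.3.** *For every $y>0$, we have $\mathbb E\sum_s\mathbf 1\{0<f<y\}\le CLy/v$.*

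*Proof.* The function $\sum_s\min(f,y)$ decreases along the motion at rate at least $v\sum_s\mathbf 1\{0<f<y\}$. Each jump increases it by at most $6y$, and jumps occur at mean rate $2L$. ∎

The height of a cell of length $\lambda$ behaves much like an $M/M/\infty$ queue with arrival rate $\lambda$. We need two functions associated with that queue. Let $\lambda\ge2$.

First, put $d_j=j!/\lambda^j$ for $1\le j\le\lfloor\lambda\rfloor$, and $d_j=0$ for all other integers $j$. Let $g(n)=\sum_{j\ge n}d_j$. The nonzero $d_j$ are nonincreasing, so
$$0\le g\le d_1+\lambda d_2=3/\lambda.$$
For all $n\ge0$,
$$-\lambda d_n+nd_{n-1}\le-\mathbf 1\{n=1\}+C\lambda^{3/2}e^{-\lambda}. \tag{4.2}$$
Indeed, the left side vanishes unless $n=1$ or $n=\lfloor\lambda\rfloor+1$, and Stirling's formula handles the latter case.

Second, put $\gamma_j=\int_0^1(1-t)^{j-1}e^{\lambda t}\,dt$ for $j\ge1$. Integration by parts gives
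$$\lambda\gamma_{j+1}-j\gamma_j=-1. \tag{4.3}$$

Let $\tau$ be the time at which the queue first empties when started with one customer. Then
$$\mathbb E[\tau]=\frac{e^\lambda-1}{\lambda},\qquad
\mathbb P(\tau\le t)\le\frac3\lambda+Ct\lambda^{3/2}e^{-\lambda}. \tag{4.4}$$
The first formula is the classical mean busy period. For the second, note that $\mathbb P(\tau\le t)$ is the expected time spent in state $1$ before $t\wedge\tau$, and apply optional stopping to $g$ using (4.2).

## 5. Moment estimates for slacks and mortal cells

We first show that long cells are rarely mortal. Let $D(y)$ be the number of mortal cells of length at least $y$. Let $S(y)$ be the total slack of the cells longer than $y$.

**Lemma 5.1.** *For $\lambda\ge20\kappa$,*
$$\mathbb E[D(2\lambda)]\le\frac C\lambda\,\mathbb E[S(\lambda)]+\frac C{\lambda^2}\Big(\mathbb E\sum\nolimits_m\min(x,\lambda)+b\Big)+Le^{-\lambda/2}. \tag{5.1}$$
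*In particular, $\mathbb E[D(2\lambda)]\le Cb/\lambda+Le^{-\lambda/2}$.*

*Proof.* Let $\theta(x)=\min\{1,(x-\lambda)_+/\lambda\}$ and $F=\sum_c\theta(x)g(n)$. This function is constant along the motion.

With its length held fixed, a cell contributes $\theta(x)(-\ell d_n+nd_{n-1})$ to the drift through jumps (a) and (d). If $\theta(x)>0$, then $\ell$ is at least $\lambda$ minus the total slack of the cell. There are at most $L/\lambda$ such cells, and $d_n\le1/\lambda$. By (4.2), these contributions sum to at most
$$-D(2\lambda)+S(\lambda)/\lambda+Le^{-\lambda/2}.$$

A birth can increase $F$ only if it occurs in a cell longer than $\lambda$. In the first case of (b), this is because the new cell has length $(q-p)/2$, which is at most the length of either old cell. The increase is at most $6/\lambda$, and such births have rate $S(\lambda)$.

The death of a cell of length $x$ increases $F$ by at most $6\min(x,\lambda)/\lambda^2$, since $g$ is nonincreasing. Shifts contribute at most $3S/\lambda^2$ to the drift, since $\theta$ has Lipschitz constant $1/\lambda$.

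The mean drift is zero, which gives (5.1). The last statement follows from (4.1). ∎

The next result is the main step. Births in long cells raise a concave function of the cell lengths, and deaths of short cells cannot undo much of that gain.

**Proposition 5.2.** *We have*
$$b\le C\beta,\qquad \mathbb E\sum\nolimits_mx\le C\kappa\beta,\qquad \mathbb E\sum\nolimits_sf^2\le C\kappa^2\beta.$$

*Proof.* By Lemmas 4.2 and 5.1,
$$\mathbb E\sum\nolimits_mx\le40\kappa b+\int_{40\kappa}^v\mathbb E[D(y)]\,dy+O(Lv^{-10})\le C\kappa b+O(Lv^{-10}). \tag{5.2}$$

Fix $K>0$ and let $H=\sum_c\min(x,K)$. We claim that no birth decreases $H$. This is clear when a cell is cut in two.

In the first case of (b), the two old cells together lose length $(q-p)/2$, which is the length of the new cell. If this is at most $K$, the claim follows because $\min(\cdot,K)$ is $1$-Lipschitz. Otherwise the old cells retain lengths at least $(z-p)/2$ and $(q-z)/2$, whose sum exceeds $K$. The three cells then contribute at least $2K$ after the birth, while the two contributed at most $2K$ before it.

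If $z$ is at distance at least $2K$ from both ends of its cell, the formulas in (b) show that all the resulting cells have length at least $K$. Such a birth increases $H$ by at least $K$. On a side with $f\ge8K$, at least half of the slack consists of such points $z$.

A death lowers $H$ by at most the length of the dying cell, and a shift lowers it by at most the displacement. Stationarity and (5.2) give, for every $K>0$,
$$\mathbb E\sum\nolimits_sf\,\mathbf 1\{f\ge8K\}\le\frac2K\Big(\mathbb E\sum\nolimits_mx+\frac b2\Big)\le\frac{C_1\kappa b+O(Lv^{-10})}K, \tag{5.3}$$
where $C_1$ is an absolute constant.

Take $K=2C_1\kappa$. By Lemma 4.3, sides with $f<8K$ contribute at most $CK^2L/v$ to $b$. Thus $b\le b/2+C\beta$. Since $b\le L<\infty$, the first bound follows, and then so does the second, by (5.2).

Finally, (5.3) and Lemma 4.2 give
$$\mathbb E\sum\nolimits_sf^2=\int_0^\infty\mathbb E\sum\nolimits_sf\,\mathbf 1\{f>y\}\,dy\le b+\int_1^v\frac{C\kappa\beta}y\,dy+O(Lv^{-10})\le C\kappa^2\beta.\qquad∎$$

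For Theorem 2.2 we need one more moment.

**Proposition 5.3.** *We have $\mathbb E\sum_mx^2\le C\kappa^2\beta$.*

*Proof.* Write $\mu=\mathbb E\sum_mx^2$, which is at most $L^2$. Apply (5.1) with $\lambda=20\kappa\,2^i$ for $0\le i\le\lceil\log_2v\rceil$, multiply by $\lambda^2$, and sum. The values of $\lambda$ below a given $x$ add up to at most $2x$. By Lemma 4.2 and Proposition 5.2,
$$\mu\le C\kappa^2\beta+C\,\mathbb E\sum\nolimits_sfx\le C\kappa^2\beta+C\,\mathbb E\sum\nolimits_sf\ell. \tag{5.4}$$
Here $x$ and $\ell$ refer to the cell of the side in question. The second inequality uses the fact that $x$ is the sum of $\ell$ and the two slacks.

Now take $F=\sum_sf^2\ell$. Its derivative along the motion is at most $2v\sum_s(f^2-f\ell)$. Reinforcements and births do not increase it. The term belonging to a given side can increase in three ways, each at rate at most $1$:

- its leaf is replaced as in (d), which adds at most $xf^2$;
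- the adjacent cell, of length $x'$, dies, which adds at most $\ell(f^2+2x'^2)$;
- its wall shifts away from it, which adds at most $\ell(f^2+f'^2)$, where $f'$ is the slack across the wall.

Terms that involve a cell longer than $v^{2/3}$ have negligible total mean, by Lemma 4.2 with $k=3$. Hence
$$2v\,\mathbb E\sum\nolimits_sf\ell\le2v\,\mathbb E\sum\nolimits_sf^2+Cv^{2/3}\Big(\mathbb E\sum\nolimits_sf^2+\mu\Big)+O(Lv^{-10}).$$
Together with (5.4), this gives $\mu\le C\kappa^2\beta+Cv^{-1/3}\mu$, and the result follows. ∎

## 6. Lengths of cells

Short cells die quickly, and we now know that deaths are rare. It follows that short cells are rare.

**Lemma 6.1.** *For $\kappa/2\le y\le\kappa$,*
$$\mathbb E\sum\nolimits_c\mathbf 1\{x\le y\}\le L\kappa^{-3}+CL\kappa e^y/v.$$

*Proof.* Take $\lambda=y+1$ and $n_0=\lceil\kappa^3\rceil$, and put $h(n)=\sum_{j=1}^{n\wedge n_0}\gamma_j$. Splitting the integral at $t=1/2$ gives
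$$\sup h\le\int_0^1\min(n_0,1/t)e^{\lambda t}\,dt\le e^{\lambda/2}(1+\log n_0)+2e^\lambda/\lambda\le Ce^y/\kappa.$$

Let $\theta(x)=\min\{1,(\lambda-x)_+\}$ and $F=\sum_c\theta(x)h(n)$. A cell with $\theta(x)>0$ has $\ell\le\lambda<L$, and it is not the only cell.

Consider the reinforcements of such a cell and the departures of the extruders counted in its height, including a possible death. With the length held fixed, they contribute at most $-\theta(x)\mathbf 1\{n\le n_0\}$ to the drift, by (4.3). Births, shifts and the effects of deaths on neighboring cells contribute at most $Cb\sup h$ to the mean drift.

Thus the mean number of cells with $x\le y$ and $n\le n_0$ is at most $C\beta e^y/\kappa$. Each extruder is counted in at most one height, so the mean number of cells with $n>n_0$ is at most $L/n_0$. ∎

**Lemma 6.2.** *We have $\mathbb E[M]\le C\kappa L/v$ and $\mathbb E\sum_c\ell^2\le C\kappa L$.*

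*Proof.* There are at most $S/\kappa$ sides with $f\ge\kappa$. Proposition 5.2 and Lemma 4.3 therefore give the first bound.

The function $\sum_c\ell$ increases along the motion at rate $vM$. Reinforcements contribute $-\sum_c\ell^2$ to its drift, and jumps of kind (d) contribute at most $S$. Births and deaths do not increase it. Hence $\mathbb E\sum_c\ell^2\le v\,\mathbb E[M]+b$. ∎

To pass from cells to outermost loops, define the *depth* of an interior wall to be the number of extruders that contain both adjacent leaves. The walls $0$ and $L$ have depth zero.

A cell is *regular* if its height is positive, both its slacks are zero, and both its walls have depth zero. A regular cell is an outermost loop.

**Lemma 6.3.** *The mean number of irregular cells is at most $C\kappa^3L/v$. The point $U$ lies in a regular cell with probability $1-O(\kappa^3v^{-1/2})$.*

*Proof.* Let $F$ be the sum over walls of $1+\frac12+\dots+\frac1k$, where $k$ is the depth of the wall. Each wall of positive depth contributes $-1$ to the drift, through the departures of the extruders it counts. Reinforcements do not change $F$. A death either removes a wall or replaces two walls by one with the smaller of their depths.

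A birth at $z$ replaces a wall by two walls, one of which keeps the old depth. The other has depth at most $k(z)$, the number of loops that contain $z$. So $F$ increases by at most $2\kappa+k(z)/v^2$.

An extruder of age $t$ can cover $z$ only if it bound within distance $vt$ of $z$. Hence $\mathbb E[k(z)]\le2v$, and the mean number of walls of positive depth is at most $2\kappa b+2L/v$. The empty configuration has probability $e^{-L}$. Together with Lemma 6.2, this proves the first statement.

If $U$ is not in a regular cell, then it lies outside all leaves, or in a leaf longer than $\sqrt v$, or in a leaf of length at most $\sqrt v$ in an irregular cell. These events have probabilities at most $b/L$, $C\kappa/\sqrt v$ and $C\kappa^3/\sqrt v$, respectively. ∎

Let $X$ be the length of the cell that contains $U$. The last three lemmas show that $\mathbb P(\Lambda\ne X)\to0$ and that, for fixed $a>0$,
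$$\mathbb P(X\le\kappa-2\log\kappa-a)\le Ce^{-a}+o(1),\qquad \mathbb P(X\ge a\kappa)\le C/a+o(1). \tag{6.1}$$

## 7. Lower bounds via an inserted extruder

For $a>0$ put
$$\rho(a):=\liminf_{v\to\infty}\frac\kappa L\,\mathbb E\sum\nolimits_c\mathbf 1\{x\ge a\kappa\}.$$
By (6.1), there is an absolute constant $A_0$ such that $\mathbb P(0.9\kappa\le X\le A_0\kappa)\ge1/2$ for large $v$. Hence $\rho(0.9)\ge1/(2A_0)$.

**Proposition 7.1.** *Suppose that $a\ge0.9$ and $\rho(a)\ge2c_0>0$. There is $c_1>0$, depending only on $c_0$, such that $\rho(a+0.15)\ge c_1$ and $u\ge c_1\kappa^4/v^2$ for all large $v$.*

The idea is to cut a short piece off the neighbor of a cell. The piece soon dies, a gap opens, and the cell takes half of it.

We use the Mecke equation [8, Theorem 4.1]. It states that for a Poisson process $\omega$ with intensity measure $\nu$, and measurable $G\ge0$,
$$\mathbb E\sum_{\eta\in\omega}G(\eta,\omega\setminus\{\eta\})=\int\mathbb E[G(\eta,\omega)]\,\nu(d\eta).$$
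We take $\omega$ to be the extruders that arrive after time $0$, marked with their lifetimes.

*Proof.* **Step 1: a quiet neighborhood.** Put $A=\max(1,6/c_0)$. Call three consecutive cells $I,J,J'$ at time $0$, listed from left to right, *suitable* if:

- $|I|\ge a\kappa$;
- all three are regular;
- their lengths lie in $[0.9\kappa,A\kappa]$;
- their heights are at most $\kappa^2$.

At most $L/(A\kappa)$ cells are too long. The mean number that are too short, irregular or too high is $o(L/\kappa)$, by Lemmas 6.1 and 6.3 and the bound $\mathbb E\sum_cn\le L$. Each of these cells belongs to at most three triples. By (2.1), the mean number of suitable triples is therefore at least $c_0L/\kappa$ for large $v$. Their number never exceeds $2L/\kappa$.

Let $R=I\cup J\cup J'$, and set
$$\varepsilon=6A\kappa/v\ge2|R|/v,\qquad T=\delta v/\kappa^3,$$
where $\delta>0$ will be chosen shortly. The *local events* are the arrivals in $R$ during $(0,T]$, together with the departures during $(0,T]$ of these extruders and of those in $R$ at time $0$.

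A suitable triple is *calm* if its local events are more than $\varepsilon$ apart and its four endpoints remain walls throughout $[0,T]$.

Given the configuration at time $0$, the mean number of pairs of local events within time $\varepsilon$ of each other is at most
$$C\varepsilon\big(|R|^2T+\kappa^2|R|+\kappa^4\big)\le CA^3\delta+o(1).$$
Births, deaths and shifts have total mean rate at most $2b+\mathbb E[M]\le C\beta$. Each affects the endpoints of a bounded number of triples, so they spoil at most $C\delta L/\kappa$ triples on average. We fix $\delta=\delta(c_0)$ so small that the mean number of calm triples is at least $c_0L/(2\kappa)$.

In a calm triple all slacks return to zero between successive local events. So there is no birth in $R$. There is also no death, since a death would remove a wall. Each of $I,J,J'$ remains an outermost loop. At each end of $R$ that is interior to $[0,L]$, there is always a head from inside in contact with a head from outside.

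**Step 2: the insertion.** Measure positions from the left end of $J$. Consider an extruder $\xi$ that arrives in $[0.3\kappa,0.32\kappa]$ at a time $s\in(0,T/2]$. A *companion* of $\xi$ is an additional extruder $\eta$ that arrives in $[0.38\kappa,0.4\kappa]$ at a time $s'\in(s,s+0.05\kappa/v)$. It is *effective* if the following conditions hold.

1. The departure of $\eta$ is more than $\varepsilon$ from $s'$ and from every local event.
2. Every extruder that was in $J$ at time $0$, or arrived in $J$ before $s$, has departed by time $s+\kappa$.
3. At all times in $[s,s+\kappa]$, either $\xi$ or a later arrival in $[0,0.3\kappa]$ is present.
4. At some time in $(s,s+v^{0.45}]$, neither $\xi$ nor any later arrival in $[0,0.4\kappa]$ other than $\eta$ is present.
5. At all times in $[s',s+v^{0.45}]$, either $\eta$ or a later arrival in $[0.4\kappa,0.9\kappa]$ is present.

Fix the configuration at time $0$ and the arrival points of $\xi$ and $\eta$. Give these two extruders independent exponential lifetimes, and let the other arrivals be Poisson. Then each condition has probability $1-o(1)$, uniformly. For conditions 1 and 2 this is a first-moment bound. For conditions 3, 4 and 5 it follows from (4.4) with $\lambda=0.3\kappa$, $0.4\kappa$ and $0.5\kappa$, respectively.

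Let $Y_0$ be the sum over $\xi$ of the $\nu$-measure of its companions, and let $Y\le Y_0$ be the same sum for effective companions. Given the configuration at time $0$, the variable $Y_0$ is $10^{-3}\kappa^2/v$ times a Poisson variable of mean $0.01\kappa T$. It therefore tends in probability to $10^{-5}\delta$.

The Mecke equation, applied to $\xi$, shows that $Y_0-Y$ has conditional mean $o(1)$. So $Y\ge10^{-5}\delta/2$ with conditional probability $1-o(1)$. It follows that
$$\mathbb E\sum_{\text{calm triples}}Y\ge c_2L/\kappa, \tag{7.1}$$
where $c_2=c_2(c_0)>0$. In a calm triple, different extruders $\xi$ have disjoint sets of companions.

**Step 3: its effect.** Add an effective companion $\eta$ to a calm triple. First run the process in $R$ alone, with the ends of $R$ as obstacles.

At time $s'$ the right head of $\xi$ has not passed $0.37\kappa$. So $\eta$ causes a birth, which cuts $J$ into cells $J_1$ and $J_2$ at a point of $[0.3\kappa,0.4\kappa]$. All slacks are zero just before every other event. Thus there are no other births and no shifts.

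The cells containing $I$ and $J'$ retain all the extruders they had in the original evolution, so they never die. Each end of $R$ therefore always carries a head from inside. The evolution outside $R$ is consequently unchanged, and the evolution just described is the true one.

By conditions 3–5, the cell $J_1$ dies before $J_2$, at a time in $(s+\kappa,s+v^{0.45}]$. By condition 2, no extruder then contains both cells. So a gap of length $|J_1|\ge0.3\kappa$ opens, and it is closed from both ends at speed $v$. This has two consequences.

- The uncovered length in $J$, integrated over $[0,T]$, is at least $(0.3\kappa)^2/(4v)$.
- At time $T$ there is a cell with the same left endpoint as $I$ and with length at least $(a+0.15)\kappa$.

**Step 4: counting.** Let $Z$ be the number of pairs consisting of a triple and a point $\eta\in\omega$ such that, for the input $\omega\setminus\{\eta\}$, the triple is calm and $\eta$ is an effective companion. The Mecke equation and (7.1) give $\mathbb E[Z]\ge c_2L/\kappa$.

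For a given triple there is at most one such $\eta$, since it is the only birth in $R$. Distinct triples have distinct cells $I$ and disjoint cells $J$. So at time $T$ there are at least $Z$ cells of length at least $(a+0.15)\kappa$. By stationarity, $\rho(a+0.15)\ge c_2$. Likewise,
$$TLu=\mathbb E\int_0^TW_t\,dt\ge\frac{(0.3\kappa)^2}{4v}\,\mathbb E[Z].$$
Since $T=\delta v/\kappa^3$, this gives the bound on $u$. ∎

## 8. Proofs of the results for two-sided extruders

*Proof of Theorem 2.2.* The lower bound is Proposition 7.1 with $a=0.9$.

For the upper bound, let $F$ be the sum of the squared lengths of the maximal uncovered intervals. Unless the system is empty, each of these intervals shrinks at speed at least $v$, so $F$ decreases along the motion at rate at least $2vW$. Arrivals do not increase $F$, and the only departures that change it are those of outermost extruders.

Suppose that the departing extruder is not a leaf. Each uncovered interval that it creates or enlarges lies within the slacks adjoining a single wall. A wall is affected in this way by at most two outermost extruders. These departures therefore contribute at most $C\sum_sf^2$ to the drift.

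If the departing extruder is a leaf, then either its cell is mortal or it is the only extruder. In the first case, the new uncovered interval lies within that cell and the two adjoining slacks. The second case has probability $Le^{-L}$ and increases $F$ by at most $L^2$.

Stationarity and Propositions 5.2 and 5.3 now give
$$2v\big(\mathbb E[W]-Le^{-L}\big)\le C\,\mathbb E\sum\nolimits_sf^2+C\,\mathbb E\sum\nolimits_mx^2+L^3e^{-L}\le C\kappa^2\beta+L^3e^{-L}.$$
By (2.1), the terms containing $e^{-L}$ are negligible. Hence $u\le C\kappa^4/v^2$. ∎

*Proof of Theorem 2.3.* Parts (i) and (ii) follow from (6.1) and the fact that $\mathbb P(\Lambda\ne X)\to0$.

Induction using Proposition 7.1, together with the monotonicity of $\rho$, gives $\rho(a)>0$ for every $a$. Since
$$\mathbb P(X\ge a\kappa)\ge\frac{a\kappa}L\,\mathbb E\sum\nolimits_c\mathbf 1\{x\ge a\kappa\},$$
part (iii) follows. ∎

*Proof of Corollary 2.4.* The number $N$ lies between the number of regular cells and the number of all cells. Lemma 6.3 and the bound $\rho(0.9)\ge1/(2A_0)$ give $\mathbb E[N]\ge cL/\kappa$.

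For the other direction, take $y=\kappa-3\log\kappa$. By Lemma 6.1, the mean number of cells of length at most $y$ is $O(L/\kappa^2)$. The mean number of the remaining cells is
$$L\,\mathbb E[X^{-1};X>y]\le L\Big(\frac{1-\pi}y+\frac\pi{2\kappa}\Big),\qquad \pi:=\mathbb P(X\ge2\kappa).$$
Eight applications of Proposition 7.1 show that $\pi$ is eventually bounded below by an absolute constant. Since $y/\kappa\to1$, we obtain $\mathbb E[N]\le(1-c)L/\kappa$ for all large $v$. ∎

## References

[1] Alipour, E. and Marko, J. F. (2012). Self-organization of domain structures by DNA-loop-extruding enzymes. *Nucleic Acids Res.* **40** 11202–11212.

[2] Banigan, E. J. and Mirny, L. A. (2019). Limits of chromosome compaction by loop-extruding motors. *Phys. Rev. X* **9** 031007.

[3] Banigan, E. J., van den Berg, A. A., Brandão, H. B., Marko, J. F. and Mirny, L. A. (2020). Chromosome organization by one-sided and two-sided loop extrusion. *eLife* **9** e53558.

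[4] Fudenberg, G., Imakaev, M., Lu, C., Goloborodko, A., Abdennur, N. and Mirny, L. A. (2016). Formation of chromosomal domains by loop extrusion. *Cell Rep.* **15** 2038–2049.

[5] Ganji, M., Shaltiel, I. A., Bisht, S., Kim, E., Kalichava, A., Haering, C. H. and Dekker, C. (2018). Real-time imaging of DNA loop extrusion by condensin. *Science* **360** 102–105.

[6] Goloborodko, A., Marko, J. F. and Mirny, L. A. (2016). Chromosome compaction by active loop extrusion. *Biophys. J.* **110** 2162–2168.

[7] Harris, T. E. (1978). Additive set-valued Markov processes and graphical methods. *Ann. Probab.* **6** 355–378.

[8] Last, G. and Penrose, M. (2018). *Lectures on the Poisson Process.* Cambridge Univ. Press, Cambridge.

[9] Miyazawa, M. (1994). Rate conservation laws: A survey. *Queueing Systems* **15** 1–58.

[10] Nasmyth, K. (2001). Disseminating the genome: Joining, resolving, and separating sister chromatids during mitosis and meiosis. *Annu. Rev. Genet.* **35** 673–745.

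[11] Robert, P. (2003). *Stochastic Networks and Queues.* Springer, Berlin.
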